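\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\clspan}{\overline{\operatorname{span}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1: #2.}\ }
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{propo}[equation]{Proposition}
\newtheorem{corol}[equation]{Corollary}
\newtheorem{conje}[equation]{Conjecture}
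\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remar}[equation]{Remark}
\newtheorem{examp}[equation]{Example}

\begin{document}
\title{The extension problem for non-simple graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the graph $C^*$-algebras among all $C^*$-algebras with finitely many ideals, and so determine by ordered $K$-theory when an extension of two such graph $C^*$-algebras is a graph $C^*$-algebra. This proves a conjecture of Eilers, Gabe, Katsura, Ruiz and Tomforde on extensions, and disproves a conjecture of Eilers, Katsura, Ruiz and Tomforde on AF algebras. Up to stable isomorphism, we solve the extension problem for all graph $C^*$-algebras of real rank zero.
\end{abstract}
\maketitle

\section{Introduction}

The class of graph $C^*$-algebras of real rank zero is preserved by taking ideals and quotients, but not by forming extensions. Given a short exact sequence
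\begin{equation}\label{ses}
0\longrightarrow\I\longrightarrow\A\longrightarrow\A/\I\longrightarrow0
\end{equation}
with such algebras at both ends, one would like to read off from $K$-theory whether $\A$ is a graph $C^*$-algebra. A first obstruction is the exponential map $\partial_0\colon K_0(\A/\I)\to K_1(\I)$, which vanishes exactly when $\A$ has real rank zero. Others come from the order on $K_0$ and from the presence of units. Table~\ref{known} lists settings in which the answer is known.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|}\hline
Hypothesis on $\I$ and $\A/\I$&Reference\\\hline\hline
Simple and stable&\cite{EKTW,ERR14}\\\hline
Simple and AF&\cite{EKRT}\\\hline
Simple&\cite{EGKRT}\\\hline
Cuntz--Krieger algebras of real rank zero, with $\I$ stabilized&\cite{Ben}\\\hline\hline
Finitely many ideals&Theorem~\ref{main}\\\hline
Real rank zero (answer up to stable isomorphism)&Theorem~\ref{stable}\\\hline
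\end{tabular}
\end{center}
\caption{Solutions of the extension problem for graph $C^*$-algebras.}\label{known}
\end{table}

The work closest to ours is that of Eilers, Gabe, Katsura, Ruiz and Tomforde \cite{EGKRT}, who settled the case where $\I$ is the only proper nontrivial ideal of $\A$. For algebras with finitely many ideals they left the problem open, without a candidate for the answer. In the unital setting they proposed the following, which they proved for simple algebras and which Bentmann \cite{Ben} had proved for Cuntz--Krieger algebras.

\begin{conje}[\cite{EGKRT}]\label{conj}
Suppose that in \eqref{ses} the algebra $\A$ is unital, $\I=C^*(E_1)\otimes\K$ and $\A/\I=C^*(E_3)$, where $C^*(E_1)$ and $C^*(E_3)$ are unital and have finitely many ideals. Then $\A$ is a graph $C^*$-algebra precisely when $\partial_0=0$.
\end{conje}

In Theorem~\ref{main} we solve the problem for all graph $C^*$-algebras with finitely many ideals, with no assumption on units or stability. In fact the theorem decides for an arbitrary $C^*$-algebra with finitely many ideals whether it is a graph $C^*$-algebra. Conjecture~\ref{conj} follows (Corollary~\ref{cor}).

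The conditions of \cite{EGKRT} reappear, now imposed at every ideal which has a largest proper ideal, but they are no longer sufficient. One more condition, (3)(d) below, can fail as soon as there are two proper nontrivial ideals. It can fail for AF algebras, and in Example~\ref{AFex} we use this to refute the conjecture of \cite{EKRT} that an AF algebra is a graph $C^*$-algebra whenever all its unital quotients are of Type~I with finitely many ideals. If one asks only for stable isomorphism, or if $\A$ has no unital quotients, we need no restriction on the number of ideals (Theorem~\ref{stable}).

The results of \cite{EKTW,ERR14,EGKRT} are obtained by realizing an invariant with a graph and then quoting a classification theorem for the whole extension. We instead build a generating Cuntz--Krieger family inside $\A\otimes\K$, one subquotient at a time, and only need to classify simple algebras. Several ingredients are borrowed. The use of absorbing extensions follows \cite{Ror,ERR14}, and rests on the theorem of Elliott and Kucerovsky \cite{EK} as corrected by Gabe \cite{Gab}. Describing an extension by the defects of a lifted Cuntz--Krieger family goes back to \cite{CK}, and adding edges to realize given $K$-theory is the method of \cite{EKTW}. For AF quotients we combine Drinen's construction \cite{Dri} with Brown's lifting argument (see \cite[Chapter~9]{Eff}). Our passage from $\A\otimes\K$ to $\A$ is related to the work on corners in \cite{Cri,AGR}, and extends a result on AF algebras from \cite{KST}.

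Section~\ref{prelim} collects the facts we quote and translates the $K$-theoretic conditions into statements about projections. Section~\ref{frames} develops the tools for building graphs. Section~\ref{stablesec} treats the stable problem, and Section~\ref{mainsec} contains the main theorem, its corollary and the examples.

\section{Preliminaries}\label{prelim}

Graphs are countable, $C^*$-algebras other than multiplier algebras are separable, and Kirchberg algebras are understood to satisfy the UCT. We use the convention $s_e^*s_e=p_{r(e)}$, so the singular vertices are the sinks and the infinite emitters. Vertices count as paths of length zero. A \emph{component} of a graph is a maximal set of vertices which can all be reached from one another. It is \emph{cyclic} if it carries a cycle, and its \emph{exits} are the edges leaving it. For projections, $q\lesssim e$ means that $q$ is Murray--von Neumann equivalent to a subprojection of $e$.

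Real rank zero passes to hereditary subalgebras, quotients and stabilizations, and provides increasing approximate units of projections. An extension of two algebras of real rank zero has real rank zero if and only if projections lift, if and only if $\partial_0=0$; see \cite{BP}. The next lemma is standard.

\begin{lemma}\label{lift}
Let $\X$ have real rank zero, let $\pi\colon\X\to\X/\LL$ be a quotient map, and let $e,q\in\X$ be projections.
\begin{enumerate}[(i)]
\item Every partial isometry in $\pi(e\X q)$ lifts to a partial isometry in $e\X q$. Thus if $\pi(q)\sim f\le\pi(e)$, then $q=q_1+q_2$, where $q_2\in\LL$ and $q_1$ is equivalent to a lift $e_1\le e$ of $f$.
\item If $q\in\LL+\LL'$ for an ideal $\LL'$, then $q$ is the orthogonal sum of a projection in $\LL$ and a projection in $\LL'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), lift the partial isometry $s$ to $x\in e\X q$, and lift $s^*s$ to a projection $q_1$ in the hereditary subalgebra generated by $(x^*x-\frac12)_+$. Then $q_1x^*xq_1\ge\frac12q_1$, and $xq_1(q_1x^*xq_1)^{-1/2}$ is the required lift. For (ii), lift the image of $q$ in $\X/\LL$ to a projection in $q\LL'q$.
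\end{proof}

We use the following facts about graph $C^*$-algebras. For (G1)--(G3), see \cite{BHRS,DT,HS,Rae}.

\begin{enumerate}[(G1)]
\item If $E$ satisfies Condition (K), then $C^*(E)$ has real rank zero, its quotients are graph $C^*$-algebras, and every Cuntz--Krieger $E$-family with nonzero vertex projections generates a copy of $C^*(E)$. Otherwise $C^*(E)$ has a subquotient stably isomorphic to $C(\mathbb T)$.
\item $C^*(E)\otimes\K$ is the $C^*$-algebra of a row-finite graph without sinks.
\item For a hereditary set $H$, the ideal generated by $\{p_v:v\in H\}$ is $\clspan\{s_\mu s_\nu^*:r(\mu)=r(\nu)\in H\}$, and it has the $C^*$-algebra of the subgraph on $H$ as a full corner. It does not contain $p_v$ if $v\notin H$ lies on a cycle. If $E$ is row-finite without sinks, it contains $p_v$ exactly when all sufficiently long paths from $v$ end in $H$. If $E$ is row-finite with Condition (K), all ideals arise in this way.
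\item A simple graph $C^*$-algebra is AF or a Kirchberg algebra with free $K_1$. Conversely, a Kirchberg algebra with free $K_1$ is stably isomorphic to $C^*(G)$ for a transitive graph $G$ with at least two loops at each vertex. One can take $G$ row-finite with $G^0$ infinite. If $K_0$ is finitely generated and $\rank K_1\le\rank K_0$, one can instead take $G^0$ finite. This is \cite[Section~3]{EKTW} combined with the Kirchberg--Phillips theorem.
\item Every projection in $C^*(E)\otimes\K$ is equivalent to a finite direct sum of vertex projections and projections $p_v-\sum_{e\in T}s_es_e^*$, where $v$ is an infinite emitter and $T\subseteq s^{-1}(v)$ is finite \cite{AMP,HLMRT}.
\item Graph $C^*$-algebras have \emph{stable weak cancellation} \cite[Corollary~7.2]{AMP}: two projections in the stabilization are equivalent if they generate the same ideal and have the same class in its $K_0$-group. This property passes to extensions of real rank zero (\cite[Theorem~4.2]{AGOP}, \cite[Lemma~3.15]{ERR14}).
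\end{enumerate}

\begin{defin}
A $C^*$-algebra or an ideal $\J$ is \emph{local} if it has a largest proper ideal $\J^-$, possibly zero. The simple algebra $\J/\J^-$ is its \emph{top}. A local $\J$ \emph{dominates} an ideal $\LL\subseteq\J$ if $q\lesssim e$ for every projection $q\in\LL\otimes\K$ and every full projection $e\in\J\otimes\K$.
\end{defin}

The full projections of $\J\otimes\K$ are those outside $\J^-\otimes\K$. If $\A$ has finitely many ideals, every ideal is the sum of the local ideals it contains. Moreover, if $\LL/\LL'$ is a simple subquotient, an ideal $\J$ which is minimal subject to $\J\subseteq\LL$ and $\J\not\subseteq\LL'$ is local, with $\J^-=\J\cap\LL'$ and top $\LL/\LL'$.

\begin{lemma}\label{translate}
Let $\J$ be local, with real rank zero and stable weak cancellation.
\begin{enumerate}[(i)]
\item $\J$ dominates itself if and only if $K_0(\J)_+=K_0(\J)$.
\item Suppose that $\J/\J^-$ is AF, and let $\iota\colon\LL\to\J$ be the inclusion of a proper ideal. Then $\J$ dominates $\LL$ if and only if $g+\iota_*K_0(\LL)\subseteq K_0(\J)_+$ for every $g\in K_0(\J)_+$ with nonzero image in $K_0(\J/\J^-)$.
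\end{enumerate}
\end{lemma}

\begin{proof}
If $\J$ dominates an ideal $\LL$, then $[e]+\iota_*K_0(\LL)\subseteq K_0(\J)_+$ for every full projection $e$. This gives both forward implications. Conversely, let $e$ be full and let $q$ be a projection in $\J\otimes\K$ or $\LL\otimes\K$, respectively. In (i), write $-[q]=[q']$; weak cancellation gives $e\sim e\oplus q\oplus q'$. In (ii), $[e]$ has nonzero image in $K_0(\J/\J^-)$, so $[e]-[q]=[e']$ for a projection $e'$. This projection is full, since its class has the same nonzero image. Hence $e\sim e'\oplus q$.
\end{proof}

\begin{lemma}\label{cycles}
Let $E$ be row-finite with Condition (K). For a cyclic component $C$, let $\J_C$ be the ideal generated by $\{p_v:v\in C\}$. Then $\J_C$ is local and dominates itself, $\J_C^-$ is generated by the ranges of the exits of $C$, and the top is a Kirchberg algebra with free $K_1$. If $\LL/\LL'$ is a purely infinite simple subquotient of $C^*(E)$, then $\J_C\subseteq\LL$ and $\J_C\not\subseteq\LL'$ for some $C$.
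\end{lemma}

\begin{proof}
Let $\J'$ be the ideal generated by the ranges of the exits. It is proper in $\J_C$ by (G3). By (G3) and (G5), a projection $e\in\J_C\otimes\K$ is equivalent to a sum of projections $p_u$ with $u$ reachable from $C$. If $e\notin\J'\otimes\K$, some such $u$ lies in $C$. Then $p_u$ generates $\J_C$ and is properly infinite by Condition (K), so $q\lesssim p_u\lesssim e$ for all projections $q\in\J_C\otimes\K$. Hence $\J_C$ is local with $\J_C^-=\J'$ and dominates itself. The top has the algebra of the transitive subgraph on $C$ as a full corner. Finally, $\LL/\LL'$ is not AF, so some cycle has its vertex projections in $\LL\setminus\LL'$.
\end{proof}

\section{Building graphs inside a $C^*$-algebra}\label{frames}

Throughout this section $\X$ is stable. A \emph{system} for a graph $E$ in $\X$ consists of nonzero projections $P_v$ and partial isometries $S_e$ such that $S_e^*S_e=P_{r(e)}$ and, for each $v$, the $S_eS_e^*$ with $s(e)=v$ are mutually orthogonal subprojections of $P_v$. The $P_v$ need not be mutually orthogonal.

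\begin{defin}
A system is a \emph{frame} for $\X$ if $E$ satisfies Condition (K), if $P_v=\sum_{s(e)=v}S_eS_e^*$ for every regular vertex $v$, and if
\begin{enumerate}[(F1)]
\item $P_v\X P_w=\clspan\{S_\mu S_\nu^*:s(\mu)=v,\ s(\nu)=w,\ r(\mu)=r(\nu)\}$ for all $v,w\in E^0$;
\item the $P_v$ generate $\X$ as an ideal.
\end{enumerate}
The \emph{module} of the frame is the Hilbert $\X$-module $M=\bigoplus_vP_v\X$.
\end{defin}

A frame acts on $M$ as a Cuntz--Krieger $E$-family, which generates the compact operators $\K(M)$ by (F1). Thus $\K(M)\cong C^*(E)$ by (G1), and $M$ is a Morita equivalence between $C^*(E)$ and $\X$. In particular, (G3) and (G5) apply to frames. Conversely, if $E$ satisfies Condition (K), an isomorphism $C^*(E)\otimes\K\cong\X$ gives a frame. For $\X=\A\otimes\K$ we put
\[
M_\A=(1\otimes e_{11})\X .
\]
As $\K(M_\A)\cong\A$, a frame with module isomorphic to $M_\A$ exhibits $\A$ as a graph $C^*$-algebra.

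We call a projection \emph{decomposable} if it is equivalent to a finite direct sum of vertex projections of the frame. Equivalently, it is the sum of the range projections of finitely many partial isometries, each having some $P_w$ as its initial projection. In a row-finite frame all projections are decomposable, by (G5).

\begin{lemma}\label{moves}
Each of the following operations turns a frame into a frame.
\begin{enumerate}[(a)]
\item \emph{Adding sources.} For each of countably many nonzero decomposable projections, add a vertex carrying that projection, with edges implementing a decomposition.
\item \emph{Refining.} Given finitely many projections, out-split the graph so that they become decomposable. The module is unchanged, and decomposable projections remain so.
\item \emph{Rerouting.} In a row-finite frame, let $v$ lie in a cyclic component $C$, and let $Q$ be the sum of the $S_eS_e^*$ over the exits of $C$ with source $v$. Replace these exits by edges implementing any other decomposition of $Q$. The cyclic components are unchanged.
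\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), apply (G5) to the given projections. At the cost of adding vertex projections, we may assume that only one finite set $T_v$ occurs for each of the finitely many infinite emitters $v$ involved. Out-split $v$ into vertices $v'$ and $v''$, with $P_{v'}=\sum_{e\in T_v}S_eS_e^*$ and $P_{v''}=P_v-P_{v'}$. This does not change the algebra $\K(M)$, by \cite[Theorem~3.2]{BaP}.

For (c), the ranges of the old exits do not connect to $v$, so by (G3) the ideal generated by $Q$ does not contain $P_v$. Hence the ranges of the new edges do not connect to $v$ either, and no cycle is created. If $e$ is an old exit, then $S_e=\sum_fS_f(S_f^*S_e)$, summed over the new edges $f$. Here $S_f^*S_e\in P_{r(f)}\X P_{r(e)}$ is approximated using paths which avoid $v$, and these are common to both graphs. So the new system generates the old one, and (F1) persists.
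\end{proof}

For AF algebras, the next result is contained in \cite[Theorem~4.7]{KST}.

\begin{propo}\label{nounit}
Suppose that $\X=\A\otimes\K$ has a frame and that $\A$ has no nonzero unital quotient. Then $\X$ has a row-finite frame with module isomorphic to $M_\A$.
\end{propo}

\begin{proof}
By (G2), start with a frame whose graph $E$ is row-finite without sinks. Let $0=u_0\le u_1\le\cdots$ be an approximate unit of projections for $\A$. Decomposing each $u_n-u_{n-1}$ gives $M_\A\cong\bigoplus_tP_{v(t)}\X$. We regard each index $t$ as a token placed at the vertex $v(t)$. The vertex projections of any cofinite set of tokens generate $\X$, because some $u_n$ is a unit for $\A$ modulo the ideal they generate. To \emph{fire} a vertex $y$ means to remove one token from $y$ and to place a token at $r(e)$ for each $e\in s^{-1}(y)$. This does not change the module.

Enumerate $E^0$ as $v_1,v_2,\dots$. At stage $i$ we use finitely many original tokens, not used before, to make every infinite path from $v_i$ meet a token which is never moved again. By (G3), there is an $N$ such that all paths of length $N$ from $v_i$ end at vertices reachable from unused tokens. So there are finitely many unused tokens, and a finite set $Y$ containing these endpoints, such that every vertex of $Y$ can be reached within $Y$ from one of these tokens. Using only these tokens and those created from them, fire each vertex of $Y$ exactly once, in order of increasing distance within $Y$ from the tokens.

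An infinite path from $v_i$ enters $Y$. If it later leaves $Y$, it meets a token on leaving. If not, it contains a cycle in $Y$. The vertex of this cycle which was fired first received a token from its predecessor at or after that moment, and kept it. This completes stage $i$.

Let $W$ be the set of vertices which carry a token after all stages. Then $M_\A\cong\bigoplus_{w\in W}(P_w\X)^{m(w)}$ with $1\le m(w)\le\infty$, and every infinite path meets $W$ infinitely often. By K\"onig's lemma, each vertex $v$ is the source of only finitely many paths $\alpha$ of positive length which end in $W$ and have no interior vertex in $W$. Moreover $P_v=\sum_\alpha S_\alpha S_\alpha^*$. Take $W$ as a new vertex set, with those $\alpha$ that start in $W$ as edges. The last identity gives (F1) and (F2), and Condition (K) is inherited. Adding $m(w)-1$ sources with projection $P_w$ for each $w$ finishes the proof.
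\end{proof}

We now describe how a frame for an ideal is enlarged.

\begin{defin}
Let $\LL$ be an ideal of $\X$. A \emph{block for $\X$ over $\LL$} is a system $(P_v,S_e)$ for a graph $G$ without sinks, whose image in $\X/\LL$ is a frame, together with projections $Q_v\le P_v$ in $\LL$. We require that $Q_v$ be orthogonal to $S_eS_e^*$ when $s(e)=v$, that $P_v=Q_v+\sum_{s(e)=v}S_eS_e^*$ when $v$ is regular, and that
\begin{equation}\label{pure}
P_v\LL=\clspan\{S_\mu Q_{r(\mu)}x: s(\mu)=v,\ x\in\LL\}\qquad(v\in G^0).
\end{equation}
\end{defin}

If $\J$ is an ideal with $\J+\LL=\X$, then a block for $\J$ over $\J\cap\LL$ is also a block for $\X$ over $\LL$, since $P_v\LL\subseteq\J\cap\LL$.

\begin{lemma}\label{attach}
Suppose given a block for $\X$ over $\LL$ and a frame for $\LL$ in which every $Q_v$ is decomposable. Then their union, with edges from each $v\in G^0$ implementing a decomposition of $Q_v$, is a frame for $\X$.
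\end{lemma}

\begin{proof}
Only (F1) needs an argument. By \eqref{pure} and (F1) for $\LL$, the closed span in (F1) contains $P_v\LL P_w$. This suffices unless $v,w\in G^0$. In that case the span is also dense modulo $\LL$.
\end{proof}

\begin{propo}\label{AFblock}
If $\X$ has real rank zero and $\X/\LL$ is AF, there is a block for $\X$ over $\LL$ whose graph is row-finite and has no cycles.
\end{propo}

\begin{proof}
Let $A_1\subseteq A_2\subseteq\cdots$ be finite-dimensional with dense union in $\X/\LL$, and let $G$ be the Bratteli diagram. For a vertex $v$ at level $n$, choose a minimal projection $p_v$ in the corresponding summand of $A_n$. Write $p_v=\sum_{s(e)=v}s_es_e^*$ with $s_e\in A_{n+1}$ and $s_e^*s_e=p_{r(e)}$. This is a frame for $\X/\LL$, and we lift it level by level.

Fix a strictly positive $b\in\LL$, and suppose that the frame has been lifted down to level $n$. For $w$ at level $n$, choose projections $c_w\in P_w\LL P_w$ such that
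\[
\sum_\mu\|(P_{r(\mu)}-c_{r(\mu)})S_\mu^*b\|<1/n,
\]
where $\mu$ runs over the finitely many paths ending at level $n$. Choose any lifts $P_u$ at level $n+1$, and lift the edges $e$ leaving level $n$ one at a time by Lemma~\ref{lift}. We arrange that $S_e^*S_e\le P_{r(e)}$, and that $S_eS_e^*\le P_{s(e)}-c_{s(e)}$ is orthogonal to the ranges of the earlier lifts with the same source. After each step we replace $P_{r(e)}$ by $S_e^*S_e$, and multiply the earlier lifts ending at $r(e)$ on the right by this projection.

Put $Q_w=P_w-\sum_{s(e)=w}S_eS_e^*$, so that $c_w\le Q_w\in\LL$. For $v$ at a level at most $n$, let $R_{v,n}$ be $P_v$ minus the sum of the $S_\mu Q_{r(\mu)}S_\mu^*$ over the paths from $v$ ending at levels at most $n$. Then $R_{v,n}\le\sum_\mu S_\mu(P_{r(\mu)}-c_{r(\mu)})S_\mu^*$, summed over the paths from $v$ to level $n$. Hence $\|R_{v,n}b\|<1/n$, which gives \eqref{pure}.
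\end{proof}

\begin{propo}\label{PIblock}
Let $\J$ be stable, local and of real rank zero, and suppose that $\J$ dominates $\LL=\J^-$. Suppose that $\J/\LL\cong C^*(G)\otimes\K$, where $G$ is transitive with at least two loops at each vertex. If $G^0$ is infinite or $\LL$ has finitely many ideals, there is a block for $\J$ over $\LL$ with graph $G$.
\end{propo}

\begin{proof}
We may assume that $\LL\neq0$. By the last hypothesis, there are projections $r_v$, $v\in G^0$, which generate $\LL$ as an ideal.

\step{1}{Absorption}
Consider any real rank zero extension $\J_1$ of $C^*(G)\otimes\K$ by $\LL$ with the property
\begin{equation}\label{dom}
q\lesssim e\quad\text{for all projections $q\in\LL$ and $e\in\J_1\setminus\LL$.}
\end{equation}
Such an extension is essential. For $x\in\J_1\setminus\LL$, the hereditary subalgebra $\overline{x\J_1x^*}$ contains a projection $e\notin\LL$. The subalgebra $e\LL e$ of $\overline{x\LL x^*}$ is full in $\LL$ by \eqref{dom}. It is stable by \cite[Theorem~3.3]{HR}, since $q\lesssim e-q$ for each of its projections $q$. Thus the extension is purely large in the sense of \cite{EK}.

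By \cite[Theorem~2.1]{Gab}, a purely large extension of a non-unital nuclear algebra by a stable ideal is absorbing. Consequently, two extensions as above with the same class in $KK^1(C^*(G),\LL)$ are conjugate, as subalgebras of $\mathcal M(\LL)$, by a unitary in $\mathcal M(\LL)$. It therefore suffices to construct one such extension which has the same class as $\J$ and contains a block.

\step{2}{The class of $\J$}
Let $0\to\mathcal K\to\mathcal T\to C^*(G)\to0$ be the Toeplitz extension. The ideal $\mathcal K$ is a direct sum of elementary algebras indexed by the regular vertices, with minimal projections $d_v=p_v-\sum_{s(e)=v}s_es_e^*$. The inclusion $c_0(G^0)\to\mathcal T$ is a $KK$-equivalence \cite{Pim}. The six-term sequence for $KK(-,\LL)$ thus contains
\[
\prod_{v\in G^0}K_0(\LL)\xrightarrow{\ \Delta\ }\prod_{v\in G^0_{\rm reg}}K_0(\LL)\xrightarrow{\ \delta\ }KK^1(C^*(G),\LL)\longrightarrow\prod_{v\in G^0}K_1(\LL).
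\]
Here $(\Delta x)_v=x_v-\sum_{s(e)=v}x_{r(e)}$, and $\delta$ is the Kasparov product with the class of the Toeplitz extension. Up to sign, the last map sends the class of an extension to $(\partial_0[p_v])_v$. Since $\J$ has real rank zero, its class is $\delta(y)$ for some $y$.

For regular $v$, write $y_v=[a_v]-[b_v]$ with projections $a_v,b_v\in\LL$, and put $b_v=0$ for singular $v$. Let $x_v=[b_v]+[r_v]$. As there are two loops at $v$, the element $(y-\Delta x)_v$ is the sum of $[a_v]+[r_v]$ and a positive element. So it is the class of a projection $q_v\in\LL$ with $r_v\lesssim q_v$. For singular $v$, put $q_v=r_v$. The $q_v$ generate $\LL$, and $\delta$ sends $([q_v])_v$ to the class of $\J$.

\step{3}{A model}
Let $F=\bigoplus_\mu q_{r(\mu)}\LL$, summed over all paths $\mu$ in $G$. Define a representation $\phi$ of $\mathcal T$ on this Hilbert module as follows. The operator $\phi(p_v)$ projects onto the summands with $s(\mu)=v$. The operator $\phi(s_e)$ maps the summand $\mu$ identically onto the summand $e\mu$ when $r(e)=s(\mu)$, and is zero on the others. The projection onto the summand $\mu=v$ is compact, and equals $\phi(d_v)$ when $v$ is regular.

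Since $F$ is full and $\LL$ is stable, $F\otimes\ell^2\cong\LL$ by \cite[Theorem~1.9]{MP}. We may therefore put
\[
\J_1=(\phi\otimes\mathrm{id})(\mathcal T\otimes\K)+\LL\subseteq\mathcal M(\LL).
\]
As $\phi(p_v)$ is not compact and $C^*(G)$ is simple, $\J_1$ is an extension of $C^*(G)\otimes\K$ by $\LL$. By naturality its class is $\delta(([q_v])_v)$. It has real rank zero, since the generators $[p_v]$ of $K_0(C^*(G))$ lift.

Put $P_v=\phi(p_v)\otimes e_{11}$ and $S_e=\phi(s_e)\otimes e_{11}$, and let $Q_v\sim q_v$ be the projection onto the summand $\mu=v$, tensored with $e_{11}$. The orthogonal projections $S_\mu Q_{r(\mu)}S_\mu^*$ with $s(\mu)=v$ sum strictly to $P_v$. Hence we have a block.

It remains to check \eqref{dom}. Let $e$ and $q$ be as there, and fix $v$. Since the quotient is purely infinite and simple, Lemma~\ref{lift} gives a projection $c\le P_v$ in $\LL$ with $P_v-c\lesssim e$. Also $q\lesssim Q_{v_1}\oplus\dots\oplus Q_{v_k}$ for some vertices $v_i$. There are infinitely many paths from $v$ to each $v_i$. So we can choose distinct paths $\mu_i$ from $v$ to $v_i$ such that $R=\sum_iS_{\mu_i}Q_{v_i}S_{\mu_i}^*$ satisfies $\|Rc\|<1$. Then $q\lesssim R\lesssim P_v-c\lesssim e$.
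\end{proof}

\section{The stable case}\label{stablesec}

\begin{theor}\label{stable}
Suppose that in \eqref{ses} both $\I$ and $\A/\I$ are stably isomorphic to graph $C^*$-algebras of real rank zero. Then $\A\otimes\K$ is a graph $C^*$-algebra if and only if the following two conditions hold:
\begin{enumerate}[(i)]
\item $\partial_0\colon K_0(\A/\I)\to K_1(\I)$ is zero.
\item Whenever $\LL'\subseteq\LL$ are ideals of $\A$ with $\LL/\LL'$ purely infinite and simple, there is a local ideal $\J\subseteq\LL$ with $\J\not\subseteq\LL'$ and $K_0(\J)_+=K_0(\J)$.
\end{enumerate}
If $\A$ has no nonzero unital quotient, these conditions hold if and only if $\A$ itself is a graph $C^*$-algebra.
\end{theor}

\begin{proof}
\step{1}{Necessity}
Every subquotient of $\A$ is an extension of two algebras of real rank zero, which $C(\mathbb T)\otimes\K$ is not. So if $\A\otimes\K$ is a graph $C^*$-algebra, it has real rank zero by (G1), and (i) holds. Condition (ii) follows from (G2) and Lemmas~\ref{translate} and~\ref{cycles}.

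\smallskip
Now assume (i) and (ii). Then $\A$ has real rank zero and, by (G6), stable weak cancellation. We will construct a frame for $\X=\A\otimes\K$. By Proposition~\ref{nounit} and (G2), this proves all remaining assertions.

Replacing $\A$ by its stabilization, we may assume that $\A/\I=C^*(G)$, where $G$ is row-finite without sinks and satisfies Condition (K). Put $\B=\I\otimes\K$, let $\pi\colon\X\to C^*(G)\otimes\K$ be the quotient map, and fix a row-finite frame $\mathcal F$ for $\B$. For a union $V$ of components of $G$, let $G_V$ be the subgraph with edges $s^{-1}(V)$ and vertices $V\cup r(s^{-1}(V))$. By (G1), $C^*(G_V)\subseteq C^*(G)$. The algebra $\X_V=\pi^{-1}(C^*(G_V)\otimes\K)$ is stable, and it has real rank zero because projections lift.

\step{2}{One block for each cyclic component}
Let $C$ be a cyclic component. Let $\Y_C\subseteq\X_C$ be the preimage of the ideal generated by the sinks of $G_C$. By Lemma~\ref{cycles}, $\pi(\X_C)$ is local and dominates itself, with largest proper ideal $\pi(\Y_C)$.

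Apply (ii) to the preimages $\LL'\subseteq\LL$ in $\X$ of $\J_C^-\otimes\K\subseteq\J_C\otimes\K$, where $\J_C\subseteq C^*(G)$ is as in Lemma~\ref{cycles}. We obtain a local ideal $\J$ of $\X$ with $\J^-=\J\cap\LL'$, which dominates itself by Lemma~\ref{translate}. As $\J_C$ is local, $\pi(\J)=\J_C\otimes\K$. Hence the ideal $\NN=\J\cap\X_C$ of $\X_C$ satisfies $\NN+\B=\X_C$.

Let $e,q\in\NN$ be projections with $e\notin\Y_C$, and let $v\in C$. Then $\pi(q)\oplus p_v\lesssim\pi(e)$ in $\pi(\X_C)$. Lemma~\ref{lift}, applied in $\X_C$, gives $q=q_1+q_2$ with $q_1\sim e_1\le e$, $q_2\in\B\cap\J$ and $p_v\lesssim\pi(e-e_1)$. Thus $e-e_1$ is full in $\J$, so $q_2\lesssim e-e_1$. The partial isometry implementing this lies in $\B\subseteq\X_C$. Therefore $q\lesssim e$ in $\X_C$.

It follows that $\NN$ is local and dominates itself, with $\NN^-=\NN\cap\Y_C$ and top $\X_C/\Y_C$. By (G4) and Proposition~\ref{PIblock}, there is a block $\mathcal B_C$ for $\X_C$ over $\Y_C$ with a transitive row-finite graph. We fix it for the rest of the proof.

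\step{3}{Finitely many components}
Let $V$ be a finite union of components. Call a row-finite frame for $\X_V$ \emph{adapted} if
\begin{itemize}
\item it contains $\mathcal F$ on a hereditary set of vertices;
\item it contains $\mathcal B_C$ as a component, for each cyclic $C\subseteq V$; and
\item its remaining vertices, which we call \emph{free}, are regular and lie on no cycle.
\end{itemize}
We show that an adapted frame exists. Order the components $C_1,\dots,C_m$ in $V$ so that each exit of $C_k$ ends in an earlier component or in a sink of $G_V$. Let $H_k$ consist of these sinks and $C_1\cup\dots\cup C_k$. Let $\LL_k\subseteq\X_V$ be the preimage of the ideal generated by $H_k$, so that $\LL_m=\X_V$. The algebra $\LL_0/\B$ is AF, so Proposition~\ref{AFblock} and Lemma~\ref{attach} extend $\mathcal F$ to a row-finite frame for $\LL_0$. If $C_k$ is not cyclic, then $\LL_k=\LL_{k-1}$.

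Suppose that $C=C_k$ is cyclic. By Lemma~\ref{attach}, it suffices to show that $\mathcal B_C$ is a block for $\LL_k$ over $\LL_{k-1}$. We have $\Y_C\subseteq\LL_{k-1}$, and by (G3) the algebra $\X_C/\Y_C$ embeds as a full corner of $\LL_k/\LL_{k-1}$. So the image of $\mathcal B_C$ there is a frame. Next, a path from a vertex of $G_C$ to $H_{k-1}$ has an initial segment which is a path in $G_C$ ending in a sink of $G_C$. By (G3), this shows that
\[
\X_C\LL_{k-1}\subseteq\clspan\,\Y_C\LL_{k-1}
\]
modulo $\B$. The inclusion itself follows, because the right-hand side contains $\B$. Hence \eqref{pure} for $\Y_C$ implies \eqref{pure} for $\LL_{k-1}$.

\step{4}{Passing to the limit}
Exhaust $G^0$ by finite unions of components $V_1\subseteq V_2\subseteq\cdots$, and put $\X_n=\X_{V_n}$. Let $\mathcal E$ be an adapted frame for $\X_n$ and let $Z$ be a finite set of its vertices. We claim that $\X_{n+1}$ has an adapted frame which contains $Z$, and in which each vertex of $Z$ emits exactly the same edges as in $\mathcal E$.

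Start with any adapted frame for $\X_{n+1}$. It shares $\mathcal F$ and the blocks with $\mathcal E$, although the exits from the blocks may differ. Using Lemma~\ref{moves}(a), first add the free vertices of $\mathcal E$ lying in $r(s^{-1}(Z))\setminus Z$, with arbitrary decompositions. Then add the free vertices in $Z$, with their edges from $\mathcal E$, in an order in which ranges precede sources. Finally, for each $v\in Z$ belonging to a block, the exits at $v$ in both frames decompose the same projection $Q_v$. So Lemma~\ref{moves}(c) lets us replace the current exits by those of $\mathcal E$. This proves the claim.

Choose a dense sequence $(x_i)$ in $\X$ with $x_i\in\X_i$, and put $Z_0=\emptyset$. Given an adapted frame $\mathcal E_n$ for $\X_n$ containing $Z_{n-1}$, choose a finite set of its vertices $Z_n\supseteq Z_{n-1}\cup r(s^{-1}(Z_{n-1}))$ so large that, for $i\le n$,
\begin{itemize}
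\item $x_i$ is within $1/n$ of the ideal generated by $\{P_v:v\in Z_n\}$; and
\item for $v,w\in Z_{n-1}$, the element $P_vx_iP_w$ is within $1/n$ of a linear combination of elements $S_\mu S_\nu^*$ as in (F1), with all vertices of $\mu$ and $\nu$ in $Z_n$.
\end{itemize}
Let $\mathcal E_{n+1}$ be given by the claim for $\mathcal E_n$ and $Z_n$. The vertices in $\bigcup_nZ_n$, with the edges they emit, form a system satisfying the Cuntz--Krieger relations, (F1) and (F2). Every cycle lies in a component of $\mathcal F$ or in a block, and such a component is retained in its entirety. So Condition (K) holds, and we have a frame for $\X$.
\end{proof}

\section{The main result}\label{mainsec}

In this section we count the zero algebra as unital. If $\A/\LL$ and $\A/\LL'$ are unital, so is their pullback $\A/(\LL\cap\LL')$. Hence a $C^*$-algebra $\A$ with finitely many ideals has a smallest ideal $\U$ such that $\A/\U$ is unital. Thus $\U=0$ if $\A$ is unital, and $\U=\A$ if $\A$ is stable.

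\begin{theor}\label{main}
Let $\A$ be a separable $C^*$-algebra with finitely many ideals. Then $\A$ is a graph $C^*$-algebra if and only if the following three conditions hold:
\begin{enumerate}[(1)]
\item $\A$ has real rank zero, and each simple subquotient is AF or a Kirchberg algebra with free $K_1$.
\item If $\J$ is a local ideal with purely infinite top, then $K_0(\J)_+=K_0(\J)$.
\item If $\J$ is a local ideal not contained in $\U$, then
\begin{enumerate}[(a)]
\item $K_0(\J/\J^-)$ is finitely generated;
\item $\rank K_1(\J/\J^-)\le\rank K_0(\J/\J^-)$;
\item $K_0(\J/\J^-)\cong\Z$ if $\J/\J^-$ is AF; and
\item for every local ideal $\J_1\supsetneq\J$, and every $g\in K_0(\J_1)_+$ with nonzero image in $K_0(\J_1/\J_1^-)$, we have $g+\iota_*K_0(\J)\subseteq K_0(\J_1)_+$, where $\iota\colon\J\to\J_1$ is the inclusion.
\end{enumerate}
\end{enumerate}
If $\A$ is an extension \eqref{ses} in which $\I$ and $\A/\I$ are stably isomorphic to graph $C^*$-algebras, then (1) holds if and only if $\partial_0=0$.
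\end{theor}

\begin{proof}
\step{1}{Necessity of (1), (2) and (3)(a)--(c)}
Let $\A=C^*(E)$. It has real rank zero by (G1). A simple subquotient $\LL/\LL'$ is an ideal of a graph $C^*$-algebra $\A/\LL'=C^*(E')$, and it contains a vertex projection by (G1). By (G3), it is stably isomorphic to the algebra of the subgraph of $E'$ reachable from that vertex. Now (1) follows from (G4), and (2) follows from (G2) and Lemmas~\ref{translate} and~\ref{cycles}.

If $\J\not\subseteq\U$, its top is such a subquotient with $\LL'=\J^-+\U$, and then $E'$ has finitely many vertices. So the $K$-groups of the top are the cokernel and kernel of a map $\Z^m\to\Z^n$ with $m\le n$, which gives (a) and (b). If the top is AF, the subgraph has no cycles and hence has a sink. Then the top is elementary, which gives (c).

The last assertion of the theorem also follows, since every simple subquotient of $\A$ is isomorphic to one of $\I$ or of $\A/\I$.

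\step{2}{Necessity of (3)(d)}
If the top of $\J_1$ is purely infinite, (d) follows from (2). Otherwise, by Lemma~\ref{translate}, we must show that $\J_1$ dominates $\J$. Let $e\in\J_1\otimes\K$ be a full projection. After refining $E$, we may assume that $e$ is decomposable. Then $p_v\lesssim e$ for some vertex $v$ with $p_v$ full in $\J_1$.

Since $\J$ is local and the ideal lattice is distributive, there is a largest ideal $\NN$ not containing $\J$. As $\U\subseteq\NN$, the set $Z=\{w\in E^0:p_w\notin\NN\}$ is finite. A path ending in $Z$ lies entirely in $Z$. For $w\in Z$, the ideal generated by $p_w$ contains $\J$.

Suppose that there are infinitely many paths from $v$ to $Z$. Then $v$ connects either to a cycle in $Z$, or to a vertex emitting infinitely many edges to a single vertex of $Z$. In both cases, using Condition (K) in the first, there is a $w\in Z$ with $p_w^{\oplus k}\lesssim p_v$ for all $k$. So $q\lesssim e$ for all projections $q\in\J\otimes\K$, as required.

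If there were only finitely many such paths, $p_v(\A/\NN)p_v$ would be finite-dimensional. It is also prime, because every nonzero ideal of $\A/\NN$ contains the image of $\J$. So the image of $\J_1$ in $\A/\NN$ would be simple, and hence equal to the image of $\J$. Then $\J_1=\J+(\J_1\cap\NN)$ would be a sum of two proper ideals, which is impossible since $\J_1$ is local.

\step{3}{A frame for the stabilization}
From now on assume (1)--(3), and put $\X=\A\otimes\K$. We denote the stabilization of an ideal by a superscript $s$, and identify $\A$ with $\A\otimes e_{11}$.

Conditions (1) and (2) pass to ideals. By (G4) and Proposition~\ref{AFblock}, a simple quotient of $\A$ is stably isomorphic to a graph $C^*$-algebra. So Theorem~\ref{stable} and induction on the number of ideals show that $\X$ has a frame; condition (ii) there follows from (2). In particular, $\A$ has stable weak cancellation. By Lemma~\ref{translate}, a local ideal with purely infinite top dominates itself, and every local ideal dominates each strictly smaller local ideal which is not contained in $\U$.

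We now prove the following by induction on the number of ideals.
\begin{quote}
$(*)$ \ $\X$ has a frame with module isomorphic to $M_\A$, in which every projection in $\U^s$ is decomposable.
\end{quote}
If $\U=\A$, this is Proposition~\ref{nounit}. So assume that $\U\ne\A$.

\step{4}{Removing a unital quotient}
Choose a maximal ideal $\B\supseteq\U$. Let $\J$ be a local ideal with $\J+\B=\A$ and $\J^-=\J\cap\B$. Lift the unit of $\A/\B$ to a projection $p_0\in\J$. As there are finitely many ideals, $p_0\J^-p_0$ contains a projection $c$ which is full in $\J^-$. Put
\[
p=p_0-c,\qquad\D=(1-p)\A(1-p)\subseteq\B .
\]
The ideal $\B'$ generated by $\D$ contains $c$, and hence $\J^-$. Also $\J+\B'=\A$, since $p$ is a unit modulo $\B'$. Therefore $\B=\J^-+\B'=\B'$, so $\D$ is full in $\B$.

For an ideal $\LL\subseteq\B$, the algebra $\D/(\D\cap\LL)$ is unital if and only if $\A/\LL$ is. So $\D\cap\U$ is the smallest ideal of $\D$ with unital quotient. Consequently $\D$ satisfies (1)--(3), and it has fewer ideals than $\A$. Since $\D$ is a full hereditary subalgebra of $\B$, statement $(*)$ for $\D$ gives a frame $\mathcal F$ for $\B^s$ with module $(1-p)M_\A$, in which every projection in $\U^s$ is decomposable. Refining $\mathcal F$ preserves these properties.

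In the next two steps we extend a refinement of $\mathcal F$ to a frame for $\X$. We add finitely many vertices, and the direct sum $P$ of their projections will satisfy $P\lesssim p$. By (1) and (3)(c), $\A/\B$ is a Kirchberg algebra or a matrix algebra.

\step{5}{Kirchberg quotients}
By (3)(a), (3)(b) and (G4), $\A/\B$ is stably isomorphic to $C^*(G)$, where $G$ is transitive with finitely many vertices and at least two loops at each. Proposition~\ref{PIblock} gives a block for $\J^s$ over $(\J^-)^s$ with graph $G$, which is also a block for $\X$ over $\B^s$. Refine $\mathcal F$ so that the finitely many $Q_v$ are decomposable, and apply Lemma~\ref{attach}. We have $P=\bigoplus_{v\in G^0}P_v\lesssim p$, because $p$ is full in $\J$ and $\J$ dominates itself.

\step{6}{Matrix quotients}
Let $P\le p$ lift a minimal projection of $\A/\B$. Then $P$ is full in $\J$, and $P\X P=\C P+P\B^sP$. If $P\B^sP=0$, add $P$ to $\mathcal F$ as a sink. Otherwise $P\B^sP$ is non-unital, since the local algebra $P\X P$ is not a direct sum of two nonzero ideals.

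Let $\LL$ be the sum of the local ideals which are strictly contained in $\J$ and are not contained in $\U$. Then $\J^-=\LL+(\J^-\cap\U)$. Let $q$ be a direct sum of full projections, one from each of these local ideals, so that $q$ generates $\LL^s$. Refine $\mathcal F$ so that $q$ is decomposable.

If $u\le P$ is a projection in $\B^s$, then $P-u$ is still full in $\J^s$. Applying the domination from Step~3 to one summand of $q$ at a time, we get $q\lesssim P-u$. So $P\B^sP$ has an approximate unit of projections $0=u_0\le u_1\le\cdots$ with $q\lesssim u_n-u_{n-1}$ for all $n$. By Lemma~\ref{lift}(ii),
\[
u_n-u_{n-1}\sim q\oplus a_n\oplus b_n,\qquad a_n\in\LL^s,\quad b_n\in\U^s .
\]
Each $a_n\X$ is a direct summand of a finite multiple of $q\X$. By the Eilenberg swindle, $(q\X)^\infty$ absorbs $\bigoplus_na_n\X$. Hence
\[
P\B^s\cong(q\X)^\infty\oplus\bigoplus_nb_n\X\cong\bigoplus_iP_{w_i}\X
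\]
for a family of vertices $w_i$ of $\mathcal F$, because $q$ and all the $b_n$ are decomposable. The family is infinite, as $P\B^sP$ is non-unital. This isomorphism provides partial isometries $S_i$ with $S_i^*S_i=P_{w_i}$, with mutually orthogonal ranges under $P$, and with $P\B^s=\clspan\bigcup_iS_i\B^s$. Add to $\mathcal F$ an infinite emitter with projection $P$ and edges $S_i$. As in Lemma~\ref{attach}, the result is a frame for $\X$.

\step{7}{Conclusion}
In either case we have a frame for $\X$ with module $P\X\oplus(1-p)M_\A$, where $p\sim P\oplus P'$ for some projection $P'$. If $P'\neq0$, refine the frame so that $P'$ is decomposable, and add $P'$ as a source. The module becomes $p\X\oplus(1-p)M_\A\cong M_\A$, and the projections in $\U^s$ remain decomposable. This proves $(*)$, so $\A$ is a graph $C^*$-algebra.
\end{proof}

The following contains Conjecture~\ref{conj}. The extension need not be unital.

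\begin{corol}\label{cor}
Suppose that in \eqref{ses} both $\I$ and $\A/\I$ are stably isomorphic to unital graph $C^*$-algebras with finitely many ideals. The following are equivalent:
\begin{enumerate}[(a)]
\item $\A$ is a graph $C^*$-algebra;
\item $\A$ has real rank zero;
\item $\partial_0=0$.
\end{enumerate}
\end{corol}

\begin{proof}
The algebra $\A$ has finitely many ideals, so (a) implies (b), which is equivalent to (c). Assume (b). By Step~1 of the preceding proof, the top of every local ideal satisfies (3)(a)--(c), and is elementary or a Kirchberg algebra with free $K_1$. By (G6) and Lemma~\ref{translate}, it remains to show that each local ideal $\J$ dominates $\J^-$, and dominates itself if its top is purely infinite. We may assume that $\A$ is stable.

Let $\LL\subseteq\J$ be an ideal, assumed proper unless the top of $\J$ is purely infinite. We show that $\J$ dominates $\LL$ by induction on the number of ideals of $\LL$, the case $\LL=0$ being trivial. Let $\LL'$ be a maximal ideal of $\LL$, and denote images modulo $\LL'$ by a bar. Let $e\in\J$ be a full projection and $q\in\LL$ a projection.

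The hereditary subalgebra $\bar e\bar\LL\bar e$ is nonzero. If $\bar\LL$ is purely infinite, this subalgebra contains a projection $f\ne\bar e$ equivalent to $\bar q$. If $\bar\LL$ is elementary, the subalgebra is infinite-dimensional, since otherwise its unit would be a nontrivial central projection in the local algebra $\bar e\bar\J\bar e$. So again there is such an $f$. By Lemma~\ref{lift}, $q=q_1+q_2$, where $q_2\in\LL'$ and $q_1$ is equivalent to a lift $e_1\le e$ of $f$. Now $e-e_1$ is full in $\J$: either $e_1\in\J^-$, or $\LL'=\J^-$ and $f\neq\bar e$. By induction $q_2\lesssim e-e_1$, and so $q\lesssim e$.
\end{proof}

When $\A$ has exactly one proper nontrivial ideal $\I$, the local ideals are $\I$ and $\A$. If (3)(d) is not vacuous, then $\A$ is unital, and the argument just given derives (3)(d) from the other conditions. So Theorem~\ref{main} reduces to \cite[Theorem~4.1]{EGKRT}. The examples in that paper show that none of (1), (2) and (3)(a)--(c) can be omitted. Neither can (3)(d), as we show next.

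\begin{examp}\label{AFex}
In the UHF algebra $\mathsf M_{2^\infty}$, choose mutually orthogonal nonzero projections $f_1,f_2,\dots$ such that $f_n=\sum_{i=0}^ne^{(n)}_{ii}$ for a system of matrix units $(e^{(n)}_{ij})_{0\le i,j\le n}$. Let $\I$ be the hereditary subalgebra generated by the $f_n$. In $\mathcal M(\I)$, put
\[
P=\sum_{n\ge1}\bigl(f_n-e^{(n)}_{00}\bigr),\qquad E_{ij}=\sum_{n\ge\max(i,j)}e^{(n)}_{ij}\quad(i,j\ge1),
\]
and let $\A$ be generated by $\I$, $P$ and the $E_{ij}$. Modulo $\I$, the $E_{ij}$ are nonzero matrix units lying under $P$, and $P\ne1$. So $\A$ is non-unital, and $\A/\I$ is the unitization $\K^\dagger$ of $\K$. Being an extension of AF algebras, $\A$ is AF. Since $\I$ is simple and essential, the ideals of $\A$ are $0\subset\I\subset\J\subset\A$, with $\J/\I\cong\K$, and $\U=\I$.

Both $\K^\dagger$ and $\I$ are graph $C^*$-algebras, the latter by Proposition~\ref{nounit}. Conditions (1), (2) and (3)(a)--(c) hold. However, the trace of $\mathsf M_{2^\infty}$ induces a bounded trace on $\mathcal M(\I)$ which is positive on $E_{11}\in\J$. So $[P]-k[E_{11}]\notin K_0(\A)_+$ for large $k$, and (3)(d) fails. Hence $\A$ is not a graph $C^*$-algebra.

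The nonzero unital quotients of $\A$ are $\K^\dagger$ and $\C$, which are of Type~I with finitely many ideals. So $\A$ is a counterexample to the conjecture stated in the introduction of \cite{EKRT}.
\end{examp}

\begin{remar}
Theorem~\ref{main} is false without the hypothesis on the number of ideals. The algebra $C(\mathbb N\cup\{\infty\})\otimes\mathcal O_2\otimes\K$ is an extension of $\mathcal O_2\otimes\K$ by $c_0\otimes\mathcal O_2\otimes\K$, both of which are graph $C^*$-algebras of real rank zero. It satisfies (1)--(3), with $\U$ the whole algebra. But its only local ideals are the fibres over points of $\mathbb N$, so condition (ii) of Theorem~\ref{stable} fails at $\infty$.

For extensions of graph $C^*$-algebras of real rank zero, one case is not decided by our results. It is the problem up to isomorphism, rather than stable isomorphism, when $\A$ has both infinitely many ideals and a nonzero unital quotient.
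\end{remar}

\end{document}
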